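# Stackings of hyperplanes and higher Zamolodchikov brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we set up a calculus of stackings of boxes, read off from arrangements of hyperplanes in dimension $d$. Signed sums of rigid stackings define an explicit $L_\infty$-structure with integer coefficients. Its Maurer–Cartan elements are the solutions of the $d$-simplex equation, which is the Yang–Baxter equation for $d=2$ and Zamolodchikov's tetrahedron equation for $d=3$. Twisting yields a deformation and obstruction theory for every solution, over any commutative ring. For $d=2$ we prove that the same sums form the differential of a minimal model of the pro of positive braids. This gives all higher coherence equations for a Yang–Baxter operator. They are carried by polytopes that play the role of the associahedra.

## 1. Introduction

In [DHL], Dinh Van, Hermans and Lowen derived the higher structure on the Gerstenhaber–Schack complex of a prestack from a calculus of stacked boxes. We carry their method over to the Yang–Baxter equation and its higher-dimensional analogues, which they do not consider.

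The Yang–Baxter equation
$$R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$$
is the case $d=2$ of the $d$-simplex equation. The case $d=3$ is due to Zamolodchikov [Z] and the general case to Bazhanov and Stroganov [BS]. The underlying combinatorics was developed by Manin and Schechtman [MS] and by Kapranov and Voevodsky [KV].

Eisermann [E1] introduced a complex describing first order deformations of an invertible Yang–Baxter operator. He pointed out in [E2] that it gives no information at the flip, where only obstructions of higher order occur. Zappala [Zp] studied higher orders for operators coming from Lie algebras. For set-theoretic solutions there are the cohomology theories of [CES] for $d=2$ and of [KST] for general $d$, whose cocycles rescale the nonzero matrix entries.

By [M, MV], a quasi-free resolution of the structure would produce an $L_\infty$-algebra governing all deformations. Writing one down means continuing the sequence of coherence conditions that starts with the braid relation on three strands and Zamolodchikov's relation on four. The part up to four strands is understood [De, GGM, EW], as is the homological algebra of braid monoids [Sq]. This leaves two problems.

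1. Find explicit higher brackets on Eisermann's complex that control all deformations. Find a complex with such brackets for every simplex equation.
2. Write down the coherence equations for a Yang–Baxter operator on any number of strands, and prove that they are complete.

We know of no earlier solution to either, and we solve both.

Let us recall the method of [DHL]. The cochains are placed in boxes, and one fixes a class of stackings, the thin-quadratic ones. Their signed sums define brackets before any algebraic structure is chosen. The $L_\infty$-relations hold because a composite of two such stackings has exactly one other decomposition, with opposite sign. The structure to be deformed then enters as a single Maurer–Cartan element.

Here the boxes are the multiple points of an arrangement of hyperplanes with prescribed normals (§2). The thin-quadratic stackings are replaced by the *rigid* ones, which admit only translations and dilations. The pairing of composites comes from the two edges of a plane cone. Using convex geometry in this way goes back to Gaiotto, Moore and Witten [GMW] and to Kapranov, Kontsevich and Soibelman [KKS], who attach an $L_\infty$-algebra to a fixed configuration of points.

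Our setting requires two further ingredients. The boxes must be refinable independently of one another, which we obtain from a theorem of Athanasiadis [A]. All boxes of a given size must also have the same refinements, since one and the same operator is to fill them. We achieve this by taking the normals in a non-archimedean ordered field.

In §3 we construct the $L_\infty$-structure (Theorem 3.5). In §4 we show that it governs the deformations of any solution (Theorems 4.3 and 4.4) and extends Eisermann's complex (Proposition 4.2). This settles the first problem. In §5 we settle the second, by proving that the rigid stackings define a minimal model
$$\mathsf F\xrightarrow{\ \sim\ }k[B^+]$$
of the pro of positive braids, with one generator for each number $n\ge 2$ of strands (Theorem 5.4). Theorem 5.6 is the corresponding statement for spaces.

Two limitations should be noted. For $d\ge3$ we do not claim that the stackings resolve the prop of the $d$-simplex equation. Also, the rigid stackings of a given size are determined by a finite problem of linear algebra, and we give no closed enumeration of them.

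*Conventions.* We work over a commutative ring $k$, fix $d\ge2$, and put $[n]=\{1,\dots,n\}$. A *curved $L_\infty$-algebra* has graded symmetric operations $\ell_m$ of degree $1$, for $m\ge0$, such that
$$\sum_{I\subseteq[m]}\kappa(I)\,\ell_{m-|I|+1}\big(\ell_{|I|}(f_I),f_{[m]\setminus I}\big)=0. \tag{1}$$
Here $\kappa(I)$ is the Koszul sign for moving the $f_i$ with $i\in I$ to the front. It is an $L_\infty$-algebra if $\ell_0=0$.

## 2. Stackings of boxes

We first fix the normals (§2.1) and the spaces of arrangements (§2.2). Stackings are defined in §2.3 and substituted into one another in §2.4. In §2.5 we specialise to the plane.

### 2.1. The field $K$

Let $K$ be the field of rational functions over $\mathbb Q$ in variables $a_{ic}$, with $i\ge1$ and $1\le c\le d$. List the variables as $a_{11},\dots,a_{1d},a_{21},\dots$, and compare two monomials by the exponent of the last variable in which they differ. Call a polynomial positive if its largest monomial has positive coefficient. This makes $K$ an ordered field with two properties.

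- **(K1)** Every minor of $(a_{ic})$, with rows and columns in increasing order, is positive. Indeed, its largest monomial is the diagonal one.
- **(K2)** Every strictly increasing map on the row indices induces an order preserving embedding $K\to K$.

For a bounded number of rows only finitely many signs will matter. In that range the $a_{ic}$ may be replaced by a sufficiently fast growing sequence of real numbers.

### 2.2. The space $W_S$

Let $S$ be a finite set of at least $d$ positive integers, and let $a_S$ be the matrix with rows $a_i$, $i\in S$. A vector $b\in K^S$ defines hyperplanes
$$\Pi_i=\{x\in K^d: a_i\cdot x=b_i\}.$$
By (K1), any $d$ of them meet in one point. Any $d-1$ of them meet in a line on which the last coordinate, called the *height*, is not constant.

Arrangements up to translation form the space
$$W_S=K^S/\operatorname{im}(a_S),\qquad \dim W_S=|S|-d.$$
A basis $w_1,w_2,\dots$ of $W_S$ is *positive* if $\det(a_S\,|\,w_1\,|\,w_2\,|\cdots)>0$. For $P\subseteq S$ with $|P|\ge d$ there is a restriction map $W_S\to W_P$. We write $W_n=W_{[n]}$.

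For $L\subseteq S$ with $|L|=d+1$, put
$$\sigma_b(L)=\operatorname{sign}\det(a_L\,|\,b_L).$$
This vanishes exactly when the hyperplanes indexed by $L$ have a common point. The walls $\sigma_b(L)=0$ form the discriminantal arrangement of [MS], and their intersection is $0\in W_S$.

A *face* $F$ is a nonempty set of all $b\in W_S$ with a given sign vector $\sigma_F$. It is a relatively open cone, whose span we denote by $\langle F\rangle$ and whose closure contains no line. A *ray* is a face of dimension one. We write $F\le H$ if $F$ lies in the closure of $H$, that is, if $\sigma_F(L)\in\{0,\sigma_H(L)\}$ for all $L$.

**Lemma 2.1.** *The increasing bijection $[n]\to S$ identifies the faces of $W_n$ with those of $W_S$, compatibly with sign vectors, dimensions and orientations.*

*Proof.* By (K2), there is an order preserving embedding $\iota:K\to K$ sending $a_{[n]}$ to $a_S$. It preserves the signs of all determinants. It remains to see that each face of $W_S$ has a point with coordinates in $\iota(K)$. A face is given by linear equations and strict inequalities over $\iota(K)$. By Fourier–Motzkin elimination, solvability of such a system does not change under extension of ordered fields. ∎

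### 2.3. The stacking of a face

**Definition 2.2.** A *box* of $b\in W_S$ is a maximal subset $P\subseteq S$, with $|P|\ge d$, whose hyperplanes pass through a common point $x_P$. For two boxes we write $P\prec Q$ if $|P\cap Q|=d-1$ and $x_P$ is lower than $x_Q$. The set of boxes with this relation is the *stacking* of $b$. A *listing* is an enumeration of the boxes in which $Q$ precedes $P$ whenever $P\prec Q$.

Every $d$-element subset of $S$ lies in exactly one box. Two distinct boxes therefore share at most $d-1$ elements. If they share $d-1$, they lie on a common line and are related by $\prec$. Listings exist, since we can sort by decreasing height.

The next lemma is proved in Appendix A.

**Lemma 2.3.** *Let $L=\{i_0<\dots<i_d\}$, and let $h_p$ be the height of the common point of the $\Pi_i$ with $i\in L\setminus\{i_p\}$. For $p<q$, the sign of $h_p-h_q$ is $\sigma_b(L)$.*

It follows that the stacking of $b$ depends only on its face. The stackings of rays are called *rigid*.

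The following theorem was conjectured by Bayer and Brandt [BB]. It is the rank formula in the description of the intersection lattice of a very generic discriminantal arrangement.

**Theorem 2.4** (Athanasiadis [A]). *Suppose that the entries of the normals $a_i$ are algebraically independent over $\mathbb Q$. Let $P_1,\dots,P_r$ be the boxes of some $b\in K^S$. Then the $b'\in K^S$ for which each of the families $(\Pi_i)_{i\in P_j}$ has a common point form a subspace of codimension $\sum_j(|P_j|-d)$.*

In our notation, the theorem says that for every face $F$ the sequence
$$0\longrightarrow\langle F\rangle\longrightarrow W_S\longrightarrow\bigoplus_{P\text{ box of }F}W_P\longrightarrow0 \tag{2}$$
is exact.

### 2.4. Substitution

For a face $H$ of $W_S$, let $H_P$ be the face of $W_P$ containing its image.

**Proposition 2.5.** *Let $F$ be a face.*

1. *The map $H\mapsto(H_P)_P$ is an isomorphism from the poset of faces $H\ge F$ to the product, over the boxes $P$ of $F$, of the posets of faces of $W_P$.*
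2. *We have $\dim H=\dim F+\sum_P\dim H_P$.*
3. *Replacing each $P$ in a listing of $F$ by a listing of $H_P$ gives a listing of $H$.*

*Proof.* Let $H\ge F$. If $L$ lies in a box $P$ of $F$, then $\sigma_H(L)=\sigma_{H_P}(L)$. Otherwise $\sigma_H(L)=\sigma_F(L)\ne0$. Hence the map is an order embedding.

Given faces $G_P$ of the spaces $W_P$, use (2) to choose $g\in W_S$ restricting into each $G_P$. For $b\in F$ and small $t>0$, the face $H$ of $b+tg$ satisfies $H\ge F$ and $H_P=G_P$. This proves the first assertion.

The space $\langle H\rangle$ is the preimage of $\bigoplus_P\langle H_P\rangle$, since both are cut out by the same walls. The second assertion follows from (2).

The formula for $\sigma_H$ shows that the boxes of $H$ are those of the $H_P$. Let $Q\subseteq P$ and $Q'\subseteq P'$ be boxes of $H$ meeting in a set $J$ with $d-1$ elements. Choose $i\in Q\setminus J$ and $j\in Q'\setminus J$, and apply Lemma 2.3 to $L=J\cup\{i,j\}$. If $P=P'$, the two boxes are ordered as in $H_P$. If $P\ne P'$, then $\sigma_H(L)=\sigma_F(L)$, so they are ordered as $P$ and $P'$ are. ∎

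### 2.5. Planar stackings

Let $d=2$ and $S=[n]$. By (K1), the lines appear in the order $1,\dots,n$ from left to right at very negative heights. The lines of a box $P$ enter $x_P$ in increasing order and leave it in decreasing order. There they occupy an interval of positions $I(P)\subseteq[n]$.

By formula (8) in Appendix A, the sign vector tells us on which side of $x_P$ any other line passes. So $I(P)$ depends only on the face. For the same reason, under the substitution of Proposition 2.5, the intervals of $H_P$ are simply translated into $I(P)$.

Two boxes whose intervals meet are joined by a chain for $\prec$, obtained by following a common position upwards. Hence the word $I(P_1)\cdots I(P_r)$ of a listing is independent of the listing, up to interchanging adjacent disjoint intervals. We call it the *word of the face*.

## 3. Higher Zamolodchikov brackets

We now fill the boxes. In §3.1 we introduce the objects on which stackings act, in §3.2 we fix the signs, and in §3.3 we prove the $L_\infty$-relations.

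### 3.1. Box algebras

**Definition 3.1.** A *box algebra* $\mathcal A$ consists of unital $k$-algebras $\mathcal A(n)$ for $n\ge d-1$, and algebra maps
$$\mathcal A(|P|)\to\mathcal A(n),\qquad f\mapsto f_P,$$
for $P\subseteq[n]$ with $|P|\ge d-1$. These maps are functorial in increasing injections. We require that $f_P$ and $g_Q$ commute whenever $|P\cap Q|\le d-2$.

**Example 3.2.** For a $k$-module $V$, let $\mathcal A_V(n)$ be the endomorphism algebra of $\bigotimes_JV$, where $J$ runs through the $(d-1)$-element subsets of $[n]$. The element $f_P$ acts on the factors with $J\subseteq P$. Spectral parameters in a set $X$ are included by taking functions $X^n\to\mathcal A_V(n)$.

Write $\hat l$ for the complement of $l$ in the index set under consideration. For $\alpha\in\mathcal A(d)$ put
$$E(\alpha)=\alpha_{\hat1}\,\alpha_{\hat2}\cdots\alpha_{\widehat{d+1}}-\alpha_{\widehat{d+1}}\cdots\alpha_{\hat2}\,\alpha_{\hat1}\in\mathcal A(d+1).$$
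The *$d$-simplex equation* is $E(\alpha)=0$. For $\mathcal A_V$ and $d=2$ it is the Yang–Baxter equation. For $d=3$, numbering the six factors lexicographically, it is the tetrahedron equation
$$R_{456}R_{236}R_{135}R_{124}=R_{124}R_{135}R_{236}R_{456}.$$

### 3.2. Signs

Let $C(\mathcal A)=\bigoplus_{n\ge d}\mathcal A(n)$, with $\mathcal A(n)$ in degree $n-d$. Fix an arbitrary $\alpha\in\mathcal A(d)$, and let $f_i\in\mathcal A(n_i)$ for $1\le i\le m$.

**Definition 3.3.** A *filling* of a face $F$ of $W_n$ by $f_1,\dots,f_m$ is a sequence $\mathbf P=(P_1,\dots,P_m)$ of distinct boxes with $|P_i|=n_i$, such that every other box has exactly $d$ elements. Put $(f_i)_{P_i}$ in the box $P_i$, and $\alpha_P$ in each remaining box $P$. The *value* $v(F,\mathbf P)\in\mathcal A(n)$ is the product of these elements along a listing.

The value does not depend on the listing, because boxes not related by $\prec$ carry commuting elements. By (2),
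$$\dim F=n-d-\sum_i|f_i|.$$

A filling also orients $\langle F\rangle$. A basis of $\langle F\rangle$ is positive if, followed by lifts of positive bases of $W_{P_1},\dots,W_{P_m}$, it is a positive basis of $W_n$. For a ray we put $\varepsilon(F,\mathbf P)=1$ if $F$ points in the positive direction, and $\varepsilon(F,\mathbf P)=-1$ otherwise.

### 3.3. The brackets $\ell_m$

**Definition 3.4.** For $m\ge0$ and $n=d+1+\sum_i|f_i|$, the *$m$-th Zamolodchikov bracket* is
$$\ell^\alpha_m(f_1,\dots,f_m)=\sum_{F\text{ ray of }W_n}\ \sum_{\mathbf P}\varepsilon(F,\mathbf P)\,v(F,\mathbf P)\in\mathcal A(n).$$

**Theorem 3.5.** *For every box algebra $\mathcal A$ and every $\alpha\in\mathcal A(d)$, the operations $\ell_m^\alpha$ make $C(\mathcal A)$ a curved $L_\infty$-algebra, with curvature $\ell^\alpha_0=E(\alpha)$.*

*Proof.* The operations have degree $1$. Permuting the $f_i$ permutes the spaces $W_{P_i}$, which have dimensions $|f_i|$. This changes $\varepsilon$ by the Koszul sign, so the operations are graded symmetric.

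The line $W_{d+1}$ has two rays, and its positive ray has $\sigma([d+1])=1$. By Lemma 2.3, its listing is $\hat1,\dots,\widehat{d+1}$, and the negative ray has the reverse listing. Thus $\ell_0^\alpha=E(\alpha)$.

We turn to (1), which takes place in $\mathcal A(n)$ with $n=d+2+\sum_i|f_i|$. By Lemma 2.1, a term of (1) is given by:

- a subset $I\subseteq[m]$;
- a ray $F$ of $W_n$ with a filling $(Q,(P_i)_{i\notin I})$;
- a ray $G$ of $W_Q$ with a filling $(P_i)_{i\in I}$.

Let $H\ge F$ be the face with $H_Q=G$ and $H_P=0$ for all other boxes $P$ of $F$. By Proposition 2.5, it has dimension two, $\mathbf P=(P_1,\dots,P_m)$ is a filling of it, and the term equals $\pm v(H,\mathbf P)$.

Conversely, take a two-dimensional face $H$ with a filling $\mathbf P$, and a ray $F\le H$. Then $\sum_P\dim H_P=1$. So exactly one box $Q$ of $F$ has $H_Q\neq0$, and $H_Q$ is a ray. Putting $G=H_Q$ and $I=\{i:P_i\subseteq Q\}$ recovers the data above. The terms of (1) are therefore indexed by the triples $(H,\mathbf P,F)$.

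The closure of $H$ is a plane cone containing no line. It has exactly two edges, spanned by vectors $b_1$ and $b_2$, so each pair $(H,\mathbf P)$ occurs exactly twice.

Consider the term with $b_1\in F$. The vector $b_2$ restricts to an element of $G$ in $W_Q$, and to zero in the other boxes of $F$. The sign of the term is the product of three factors, which account for the successive identifications
$$\begin{aligned}W_n&\cong Kb_1\oplus W_Q\oplus\bigoplus_{i\notin I}W_{P_i}\\&\cong Kb_1\oplus Kb_2\oplus\bigoplus_{i\in I}W_{P_i}\oplus\bigoplus_{i\notin I}W_{P_i}\\&\cong Kb_1\oplus Kb_2\oplus\bigoplus_{i=1}^mW_{P_i}.\end{aligned}$$
These factors are the sign of $F$, the sign of $G$, and $\kappa(I)$. Their product is $1$ exactly when $(b_1,b_2)$ is a positive basis of $\langle H\rangle$ for the orientation given by $\mathbf P$. For the other edge we obtain the basis $(b_2,b_1)$. The two terms cancel. ∎

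**Remark 3.6.** For $\alpha=0$ we obtain an $L_\infty$-structure that involves no choice of operator. On elements of degree zero its only nonzero bracket is $\ell^0_{d+1}$, and
$$\ell^0_{d+1}(\alpha,\dots,\alpha)=(d+1)!\,E(\alpha).$$
If $\mathbb Q\subseteq k$, its Maurer–Cartan elements are therefore the solutions of the $d$-simplex equation, and $\ell^\alpha$ is the usual twist of $\ell^0$ by $\alpha$. Definition 3.4 performs this twist without denominators.

## 4. Deformation theory of simplex equations

In §4.1 we make the differential explicit and compare it with Eisermann's. In §4.2 we treat deformations and obstructions. In §4.3 we consider the trivial solution, where the differential vanishes.

### 4.1. The deformation complex

Put $\delta^\alpha=\ell^\alpha_1$. The cases $m=0$ and $m=1$ of (1) read
$$\delta^\alpha E(\alpha)=0,\qquad \delta^\alpha\delta^\alpha f=-\ell_2^\alpha(E(\alpha),f). \tag{3}$$

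An invertible $\gamma\in\mathcal A(d-1)$ acts on each $\mathcal A(n)$ by conjugation with the product of the commuting elements $\gamma_J$. This action commutes with the maps $f\mapsto f_P$, and hence with $E$. Accordingly, for $g\in\mathcal A(d-1)$ we set
$$\delta^\alpha g=\Big[\sum_Jg_J,\ \alpha\Big]\in\mathcal A(d).$$
Taking $\gamma=1+tg$ with $t^2=0$ shows that $\delta^\alpha\delta^\alpha g=[\sum_Jg_J,E(\alpha)]$.

For a solution $R$ we thus have a complex
$$\mathcal A(d-1)\to\mathcal A(d)\to\mathcal A(d+1)\to\cdots.$$
We denote its cohomology at $\mathcal A(n)$ by $H^n(R)$.

Let $e_l$ be the $l$-th standard basis vector. In the arrangement $e_l\in W_{n+1}$, the boxes are $\hat l$ and the sets $J\cup\{l\}$ with $|J|=d-1$. Let $A_l$ and $B_l$ be the products of the $\alpha_{J\cup\{l\}}$ lying above and below the box $\hat l$, taken along a listing. Let $\bar A_l$ and $\bar B_l$ be the reversed products.

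**Lemma 4.1.** *For $f\in\mathcal A(n)$ with $n\ge d$,*
$$\delta^\alpha f=\sum_{l=1}^{n+1}(-1)^{l+d+1}\big(A_l\,f_{\hat l}\,B_l-\bar B_l\,f_{\hat l}\,\bar A_l\big).$$

*Proof.* A ray of $W_{n+1}$ with box $\hat l$ lies in the kernel of $W_{n+1}\to W_{\hat l}$, which is $Ke_l$. Passing from $e_l$ to $-e_l$ reverses all heights. The signs are computed in (9). ∎

Now let $d=2$ and $\mathcal A=\mathcal A_V$. For $f\in\operatorname{End}(V^{\otimes n})$, let $\check f$ be $f$ followed by the reversal of the $n$ factors. Following the lines through a planar stacking shows that this operation turns its value into the composite of the operators $\check f_i$ and $\check\alpha$, acting at the positions $I(P)$. Put $c=\check R$, and let $c_i$ be $c$ acting at positions $i,i+1$.

**Proposition 4.2.** *If $R$ is an invertible solution of the Yang–Baxter equation, its deformation complex is isomorphic to Eisermann's complex of $c$.*

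*Proof.* In the arrangement $e_l$, the line $l$ passes to the right of the box $\hat l$. Lemma 4.1 therefore becomes
$$(\delta f)^\vee=\sum_{l=1}^{n+1}(-1)^{l+1}\Big(c_{n+2-l}\cdots c_n\,(\check f\otimes1)\,c_n\cdots c_l-c_{n+1-l}\cdots c_1\,(1\otimes\check f)\,c_1\cdots c_{l-1}\Big). \tag{4}$$
Let $\Delta_n$ be the action of the half twist on $V^{\otimes n}$. Substituting $\Delta_n$ for $\check f$ turns each of the products in (4) into $\Delta_{n+1}$. Writing $\check f=\Delta_n\varphi$, we find that $(\delta f)^\vee$ is $\Delta_{n+1}$ times
$$\sum_{i=0}^n(-1)^i\Big((c_n\cdots c_{i+1})^{-1}(\varphi\otimes1)(c_n\cdots c_{i+1})-(c_1\cdots c_i)^{-1}(1\otimes\varphi)(c_1\cdots c_i)\Big).$$
This is the coboundary of [E1]. For $n=1$ it equals $c^{-1}[\varphi\otimes1+1\otimes\varphi,\,c]$, in agreement with our definition. ∎

### 4.2. Maurer–Cartan elements and obstructions

For $\varphi\in\mathcal A(d)$, the terms of $\ell_m^\alpha(\varphi,\dots,\varphi)$ come in groups of $m!$ equal ones. We define $\frac1{m!}\ell_m^\alpha(\varphi,\dots,\varphi)$ over any $k$ by keeping one term from each group.

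**Theorem 4.3.** *Let $R$ be a solution of the $d$-simplex equation. Then $(C(\mathcal A),\ell^R)$ is an $L_\infty$-algebra. An element $\varphi\in\mathcal A(d)$ satisfies the Maurer–Cartan equation*
$$\sum_{m\ge1}\frac1{m!}\,\ell^R_m(\varphi,\dots,\varphi)=0$$
*if and only if $R+\varphi$ is a solution.*

*Proof.* The curvature $E(R)$ vanishes. Expanding $E(R+\varphi)$ according to the set of boxes that receive $\varphi$ gives the displayed sum. ∎

**Theorem 4.4.** *Let $\mathcal A'\to\mathcal A$ be a surjective morphism of box algebras whose kernel $\mathcal I$ has square zero. Let $R\in\mathcal A(d)$ be a solution, and let $\alpha\in\mathcal A'(d)$ be any lift of $R$.*

1. *The map $\delta^\alpha$ is a differential on $\mathcal I$, independent of $\alpha$.*
2. *The element $E(\alpha)$ is a cocycle. Its class in $H^{d+1}(\mathcal I)$ is independent of $\alpha$, and vanishes exactly when $R$ lifts to a solution.*
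3. *In that case, the lifted solutions modulo the action of $1+\mathcal I(d-1)$ form a torsor under $H^d(\mathcal I)$.*

*Proof.* A product with two factors in $\mathcal I$ is zero, and $E(\alpha)$ lies in $\mathcal I$. So $\delta^\alpha|_{\mathcal I}$ does not depend on $\alpha$, and it squares to zero by §4.1. By (3), $E(\alpha)$ is a cocycle. For $\varphi\in\mathcal I(d)$ we have
$$E(\alpha+\varphi)=E(\alpha)+\delta^\alpha\varphi.$$
Finally, $1+g$ sends $\alpha$ to $\alpha+\delta^\alpha g$. All assertions follow. ∎

For example, let $V$ be a finite-dimensional vector space and suppose that $H^{d+1}(R)=0$. Then every first order deformation of $R$ extends to a formal one. If the ground field is $\mathbb F_p$, then $R$ also lifts to $\mathbb Z_p$. Both statements follow by applying the theorem to successive small extensions.

### 4.3. The classical limit

For $R=1$ we have $\delta^R=0$, by Lemma 4.1. When $d=2$ this is the case of the flip mentioned in the introduction. The higher brackets supply the missing obstruction theory.

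The coefficient of $\hbar^2$ in $E(1+\hbar r)$ is $\sum_{p<q}[r_{\hat p},r_{\hat q}]$, and its vanishing is the *classical* $d$-simplex equation. Let $r$ be a classical solution, and put $\partial_r=\ell_2^1(r,-)$. For $\alpha=1+\hbar r+O(\hbar^2)$ we have
$$\delta^\alpha=\hbar\,\partial_r+O(\hbar^2),\qquad E(\alpha)=O(\hbar^3).$$
So (3) gives $\partial_r^2=0$.

Suppose that $E(\alpha)=\hbar^Ne+O(\hbar^{N+1})$ with $N\ge3$. Then (3) gives $\partial_re=0$. Adding $\hbar^{N-1}s$ to $\alpha$ changes $e$ by $\partial_rs$ and leaves the lower orders unchanged. Thus, for every $d$ and $k$, the obstructions to quantising $r$ are classes in the cohomology of $\partial_r$ at $\mathcal A(d+1)$.

## 5. The minimal model for braids

In this section $d=2$. We define a dg pro $\mathsf F$ in §5.1, prove in §5.2 that it resolves the positive braids, and realise it by polytopes in §5.3.

### 5.1. The dg pro $\mathsf F$

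A *letter* on $n$ strands is an interval $I\subseteq[n]$ with at least two elements. A *trace* is a word in letters, taken up to interchanging adjacent disjoint letters.

Let $\mathsf F(n)$ be the graded algebra generated by elements $x_I$ of homological degree $|I|-2$, subject to
$$x_Ix_{I'}=(-1)^{|I||I'|}x_{I'}x_I\qquad\text{for }I\cap I'=\varnothing.$$
It has a basis indexed by the traces, well defined up to signs. The $\mathsf F(n)$ form the free graded pro on the generators $x_n=x_{[n]}$, $n\ge2$.

**Definition 5.1.** For each ray $F$ of $W_n$, choose a listing $\mathbf P=(P_1,\dots,P_r)$, regarded as a filling of all the boxes. Put
$$\partial x_n=\sum_{F\text{ ray of }W_n}\varepsilon(F,\mathbf P)\,x_{I(P_1)}\cdots x_{I(P_r)}. \tag{5}$$
Define $\partial x_I$ by translation, and extend $\partial$ as a derivation.

A change of listing multiplies $\varepsilon$ and the monomial by the same Koszul sign, so (5) is well defined.

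**Proposition 5.2.** *We have $\partial^2=0$.*

*Proof.* A term of $\partial^2x_n$ is given by a ray $F$, one of its boxes $P_j$, and a ray $G$ of $W_{P_j}$. By Proposition 2.5 and §2.5, its monomial is the word of the corresponding two-dimensional face $H\ge F$.

The Leibniz rule contributes the sign $(-1)^{\sum_{i<j}\dim W_{P_i}}$. This is the sign for moving the direction of $G$ past $W_{P_1},\dots,W_{P_{j-1}}$. As in Theorem 3.5, the total sign is therefore the orientation of $(b_1,b_2)$, and the two edges of $H$ contribute opposite terms. ∎

**Example 5.3.** Put $y_i=x_{\{i,i+1\}}$ and $z_i=x_{\{i,i+1,i+2\}}$. Then $\partial x_2=0$ and $\partial x_3=y_1y_2y_1-y_2y_1y_2$. Next,
$$\begin{aligned}\partial x_4={}&z_1y_3y_2y_1-y_3y_2y_1z_2-y_3z_1y_3y_2+y_2y_1z_2y_1\\&+y_2y_3z_1y_3-y_1z_2y_1y_2-y_1y_2y_3z_1+z_2y_1y_2y_3,\end{aligned}$$
which is Zamolodchikov's relation. The element $\partial x_5$ has $40$ terms. Ten contain a letter of size four, and thirty contain two letters of size three.

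### 5.2. The morphism $\mathsf F\to k[B^+]$

Let $B_n^+$ be the positive braid monoid, with generators $s_1,\dots,s_{n-1}$. For $J\subseteq[n-1]$, let $\Delta_J$ be the least common multiple of the $s_i$ with $i\in J$. It is a product of half twists on disjoint intervals of strands. We write $\Delta=\Delta_{[n-1]}$.

Sending $y_i$ to $s_i$ and all other generators to zero defines a morphism of dg pros $\pi:\mathsf F\to k[B^+]$.

**Theorem 5.4.** *The morphism $\pi$ is a quasi-isomorphism over every commutative ring $k$. Since $\partial$ takes decomposable values, $\mathsf F$ is a minimal model of $k[B^+]$.*

Give $x_I$ the *weight* in $B_n^+$ equal to the half twist on $I$. In the word of a face of $W_n$, any two strands cross exactly once, so its weight is $\Delta$. Hence $\partial$ preserves weights, and $\mathsf F(n)$ is a direct sum of finite complexes $\mathsf F(n)_\beta$ with $\beta\in B_n^+$.

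Let $\mathsf F'(n)\subseteq\mathsf F(n)$ be the dg subalgebra generated by the letters other than $[n]$. We write $\operatorname{Bar}$ for the reduced bar complex, taken with respect to the augmentation that kills all nontrivial weights.

**Lemma 5.5.** *Let $k$ be a field and $\beta\neq1$.*

1. *If $\beta$ is not of the form $\Delta_J$, then $\operatorname{Bar}(k[B_n^+])_\beta$ and $\operatorname{Bar}(\mathsf F(n))_\beta$ are acyclic.*
2. *The homology of $\operatorname{Bar}(k[B_n^+])_\Delta$ is $k$, in degree $n-1$.*
3. *The complex $\operatorname{Bar}(\mathsf F'(n))_\Delta$ is acyclic.*

*Proof.* We use the crosscut theorem [Bj2]: the proper part of a finite lattice is homotopy equivalent to the simplicial complex of those sets of atoms whose join is not the top element.

Factorisations of $\beta$ into $p$ nontrivial factors correspond to chains of $p-1$ elements in the open interval $(1,\beta)$ of the prefix order. So $\operatorname{Bar}(k[B_n^+])_\beta$ is the reduced chain complex of this interval, shifted by two. The interval $[1,\beta]$ is a finite lattice [G]. Its atoms are among the $s_i$, and their joins are the $\Delta_J$. The crosscut complex is a full simplex unless $\beta=\Delta_J$ for some $J$. For $\beta=\Delta$ it is the boundary of a simplex with $n-1$ vertices. This proves the assertions about $B_n^+$.

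For $\mathsf F(n)$ and $\mathsf F'(n)$, the bar complex in weight $\beta$ is a finite bicomplex. Disregard $\partial$ at first. The complex then splits over the traces $h$ of weight $\beta$. Choosing signs so that every factorisation multiplies to a fixed basis element identifies the summand of $h$ with the shifted chain complex of $(1,h)$.

The prefixes of a trace form a lattice, namely the lattice of order ideals of its partially ordered set of letters. The join of its atoms is $h$ only if $h$ is a product of pairwise disjoint letters. Such a product has weight $\Delta_J$ for some $J$, and has weight $\Delta$ only if it is the letter $[n]$. So all summands are acyclic in the cases stated, and the total complex is acyclic too. ∎

*Proof of Theorem 5.4.* The kernel $N_\beta$ of the surjection $\mathsf F(n)_\beta\to k\beta$ is obtained by base change from a finite complex of free abelian groups. It suffices to prove that it is acyclic when $k$ is a field. We argue by induction on $n$, and for fixed $n$ on the length of $\beta$. The cases $n\le2$ and $\beta=1$ are trivial.

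Let $\mathsf G$ be $\mathsf F(n)$ or $\mathsf F'(n)$, where in the second case we take $\beta=\Delta$. Consider the surjection
$$\operatorname{Bar}(\mathsf G)_\beta\to\operatorname{Bar}(k[B_n^+])_\beta.$$
On tensors with at least two factors, only shorter weights occur. By induction and the Künneth formula, the map is a quasi-isomorphism on each of these tensor powers. Its kernel is therefore quasi-isomorphic to $\ker(\mathsf G_\beta\to k\beta)$, shifted by one. Whenever $\operatorname{Bar}(\mathsf G)_\beta$ is acyclic, we obtain
$$H_j\big(\ker(\mathsf G_\beta\to k\beta)\big)\cong H_{j+2}\big(\operatorname{Bar}(k[B_n^+])_\beta\big). \tag{6}$$

We distinguish three cases.

*Case 1: $\beta$ is not of the form $\Delta_J$.* Then $N_\beta$ is acyclic by (6) and Lemma 5.5.

*Case 2: $\beta=\Delta_J$ with $J\ne[n-1]$.* Only the generators $s_i$ with $i\in J$ occur in expressions for $\beta$. So $\mathsf F(n)_\beta$ is a tensor product of complexes $\mathsf F(m)_\Delta$ with $m<n$, and induction applies.

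*Case 3: $\beta=\Delta$.* Let $N'$ be the kernel of $\mathsf F'(n)_\Delta\to k\Delta$. By (6) and Lemma 5.5, its homology is $k$, in degree $n-3$. The complex $N_\Delta$ is obtained from $N'$ by adjoining $x_n$ in degree $n-2$. It remains to show that the cycle $\partial x_n$ is not a boundary in $N'$.

Consider the word of the ray through $e_n$,
$$h_0=y_1y_2\cdots y_{n-1}\,x_{[n-1]}.$$
Only the rays through $\pm e_n$ have $[n-1]$ as a box, and their words differ. Hence $h_0$ has coefficient $\pm1$ in $\partial x_n$.

Suppose that $h_0$ occurs in $\partial h$ for some trace $h$ of weight $\Delta$. In such a trace, any two strands pass together through exactly one letter. The trace $h_0$ arises by refining one letter of $h$, whose set of strands $Q$ has at least three elements. Two of these strands belong to $[n-1]$. In $h_0$ they meet in the letter whose set of strands is $[n-1]$, so this letter is one of the pieces of the refinement. Thus $[n-1]\subsetneq Q$, which forces $h=x_n$.

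Consequently the coefficient of $h_0$ vanishes on all boundaries in $N'$, but not on $\partial x_n$. ∎

A representation of $\mathsf F$ on a chain complex $X$ consists of maps $c_n:X^{\otimes n}\to X^{\otimes n}$ of degree $n-2$, for $n\geq 2$, whose boundaries are given by (5). Theorem 5.4 says that these equations are a complete system of coherence conditions for a Yang–Baxter operator up to homotopy. The brackets of §3 for $d=2$ are obtained by filling the words in (5). So they are the intrinsic brackets [M] of this resolution.

### 5.3. The polytopes $Y_n$

Choose real values for the $a_{ic}$, $i\le n$, as in §2.1. Let $Y_n$ be the zonotope whose normal fan consists of the faces of $W_n$. It has dimension $n-2$. The polytopes $Y_2$, $Y_3$ and $Y_4$ are a point, a segment and an octagon. The polytope $Y_5$ is bounded by ten octagons and thirty quadrilaterals. By Proposition 2.5, every face of $Y_n$ is combinatorially a product of polytopes $Y_m$.

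We say that a trace $h'$ *refines* $h$ if it is obtained by replacing each letter $I$ of $h$ by the word of a face of $W_{|I|}$. The zero face leaves the letter unchanged. Refinement is a partial order: it is transitive by Proposition 2.5, and a proper refinement lowers the degree. It is compatible with concatenation and juxtaposition of traces.

**Theorem 5.6.** *The traces of weight $\beta\in B_n^+$, ordered by refinement, form the face poset of a contractible regular CW complex $X_\beta$. The cell of a trace is combinatorially the product of the polytopes $Y_{|I|}$ over its letters.*

For $\beta=\Delta$ this is a relative of the results of Sturmfels and Ziegler [SZ] on spaces of zonotopal tilings. Deligne [De] proves contractibility for a different complex of factorisations of $\beta$.

*Proof.* We first show that a refinement $h'$ of $h$ determines the faces that were substituted. Label each crossing of $\beta$ by its pair of strands and by the number of earlier crossings of that pair. Each letter of a trace then carries a well-defined set of crossings.

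Take a letter of $h$ and three of its strands. The sign of the substituted face on this triple is zero if the three corresponding crossings lie in one letter of $h'$. Otherwise Lemma 2.3 determines it from the order in which the middle strand meets its two crossings. So the faces are determined.

Together with Proposition 2.5, this identifies the poset of refinements of $h$ with the face poset of $\prod_IY_{|I|}$. By [Bj1], we obtain a regular CW complex $X_\beta$.

The coefficients of $\partial$ are $\pm1$ on the covering relations and zero elsewhere. They are opposite on the two ends of each edge, and $\partial^2=0$. In a regular CW complex, such numbers are the incidence numbers for some orientation of the cells. Hence $\mathsf F(n)_\beta$ is the cellular chain complex of $X_\beta$, which is acyclic by Theorem 5.4.

It remains to show that $X_\beta$ is simply connected. Consider the graph whose vertices are the words in the $s_i$ representing $\beta$, and whose edges are applications of a defining relation. By the coherent presentation of [GGM], its loops are generated by loops of two kinds:

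- squares formed by two relations applied to disjoint subwords;
- loops in which a subword runs through reduced words for some $\Delta_J$ with $|J|=3$.

Collapsing the commutation edges maps this graph onto the $1$-skeleton of $X_\beta$. The fibres over vertices are connected and every edge lifts, so the map is surjective on fundamental groups.

Each generating loop is mapped into one closed cell, which is a point, a segment, a square or an octagon. For the last case, note that the eight commutation classes of reduced words for the half twist on four strands, and the eight braid moves between them, are exactly those in Example 5.3. So $X_\beta$ is simply connected, and being acyclic, it is contractible. ∎

## Appendix A. Heights and signs

*Proof of Lemma 2.3.* Put
$$D=\det(a_L\,|\,b_L),\qquad m_p=\det a_{L\setminus\{i_p\}}>0,$$
and let $x^{(p)}$ be the point of height $h_p$ in the statement. Expansion along the last column gives
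$$D=\sum_{p=0}^d(-1)^{p+d}m_p\,b_{i_p}. \tag{7}$$
Replacing $b_L$ by $b_L-a_Lx^{(p)}$ does not change $D$, and leaves only one nonzero entry. Hence
$$b_{i_p}-a_{i_p}\cdot x^{(p)}=(-1)^{p+d}D/m_p. \tag{8}$$

Let $p<q$ and $y=x^{(q)}-x^{(p)}$. Then $a_i\cdot y=0$ for $i\in L\setminus\{i_p,i_q\}$, while $a_{i_p}\cdot y$ equals the quantity in (8). Let $\mu>0$ be the minor with rows $L\setminus\{i_p,i_q\}$ and columns $1,\dots,d-1$. Cramer's rule gives
$$h_q-h_p=(-1)^{p+1+d}\,\frac{\mu}{m_q}\cdot(-1)^{p+d}\frac{D}{m_p}=-\frac{\mu D}{m_pm_q}.$$
So $h_p-h_q$ has the sign of $D$. ∎

*The signs in Lemma 4.1.* Lift a positive basis of $W_{\hat l}$ to vectors $w_1,w_2,\dots$ in $K^{n+1}$. Expand $\det(a_{[n+1]}\,|\,e_l\,|\,w_1\,|\cdots)$ along the column $e_l$, which is the $(d+1)$-st. This gives
$$\varepsilon\big(\pm K_{>0}\,e_l,\ (\hat l)\big)=\pm(-1)^{l+d+1}. \tag{9}$$
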